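\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{\bf Sharp bounds for dense Erd\H{o}s--Szekeres products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of Erd\H{o}s and Szekeres on the maximum $M(A)$ of $\prod_{a \in A} |1-z^a|$ on the unit circle, in the case of distinct exponents. Bourgain and Chang constructed sets $A$, consisting of about half of the integers up to $N$, for which $\log M(A) \ll \sqrt{N \log N} \log \log N$. We determine the true order of magnitude in this setting:
$$
\min_{A \subset \{1, \dots, N\},\ |A| = \lceil N/2 \rceil} \log M(A) \asymp \sqrt{N}.
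$$
In particular, for every $n$ there are $n$ distinct exponents whose product is at most $e^{C \sqrt{n}}$ in modulus. The upper bound comes from a rounding theorem for products with fractional multiplicities, which is proved by vector balancing. The lower bound uses the Schur product theorem and a scaling limit at all rational frequencies.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $a_1, \dots, a_n$ be positive integers, and set
$$
M(a_1, \dots, a_n) = \max_{|z|=1} \prod_{i=1}^n |1-z^{a_i}|.
$$
In 1959 Erd\H{o}s and Szekeres~\cite{es} asked for the order of growth of the minimum $f(n)$ of this quantity. They proved that $f(n) \geq \sqrt{2n}$ and $\log f(n) = o(n)$. The upper bound for $\log f(n)$ was reduced to $O(n^{1/2} \log n)$ by Atkinson~\cite{atk}, to $O(n^{1/3} (\log n)^{4/3})$ by Odlyzko~\cite{odl}, to $O(n^{1/3} \log n)$ by Kolountzakis~\cite{kol1}, and to $O((\log n)^4)$ by Belov and Konyagin~\cite{bk}. In all these constructions the exponents are repeated many times.\\

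The case of \emph{distinct} exponents was studied by Bourgain and Chang~\cite{bc}. For a finite set $A=\{a_1, \dots, a_n\}$ of positive integers we write $M(A)=M(a_1, \dots, a_n)$, and we define
$$
f_*(n) = \min_{|A|=n} M(A), \qquad E(n,N) = \min_{A \subset \{1, \dots, N\},\ |A|=n} \log M(A).
$$
Bourgain and Chang showed that $E(n,N) \gg N$ when $n/N$ is sufficiently close to $1$. On the other hand, by a random selection they found sets $A \subset \{1, \dots, N\}$ of cardinality about $N/2$ for which
\begin{equation} \label{bcb}
\log M(A) \ll \sqrt{N \log N}\, \log \log N.
\end{equation}
To our knowledge this has remained the best upper bound for distinct exponents, even if no restriction is placed on their size.\\

The problem is related to Chowla's problem on the minimum of a cosine sum. If $|A|=n \geq 2$ and $\sum_{a \in A} \cos 2 \pi a t \geq -K$ for all $t$, then the expansion of the logarithm gives
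\begin{equation} \label{chow}
\log M(A) \ll (1+K) \log n.
\end{equation}
Polynomial lower bounds for $K$ were recently proved by Bedert~\cite{bed} and by Jin, Milojevi\'c, Tomon and Zhang~\cite{jmtz}, and the exponent has been raised to $1/3$ in~\cite{mc}. However, \eqref{chow} points in the wrong direction for deducing lower bounds for $M(A)$ from these results. As a source of upper bounds it loses a logarithmic factor.\\

In this paper we remove both logarithmic factors from~\eqref{bcb}, and we prove that the resulting estimate is optimal at the density considered by Bourgain and Chang.

\begin{theorem} \label{th1}
There is an absolute constant $C$ such that for all $1 \leq n \leq N$ we have
$$
E(n,N) \leq C \left( \sqrt{N} + \frac{(n-N/2)_+^2}{N} \right).
$$
In particular, $\log f_*(n) \leq E(n,2n) \leq C \sqrt{2n}$ for all $n \geq 1$.
\end{theorem}

\begin{theorem} \label{th2}
There is an absolute constant $\eta \in (0,1/2)$ such that for every $N \geq 1$ and every $A \subset \{1, \dots, N\}$ with $|A| \geq (1/2-\eta)N$ we have
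$$
\log M(A) \geq \eta \sqrt{N}.
$$
\end{theorem}

\begin{corollary} \label{co1}
If $n \leq N$ and $(1/2-\eta) N \leq n \leq N/2 + N^{3/4}$, then $E(n,N) \asymp \sqrt{N}$.
\end{corollary}

The density assumption is essential to our proof of Theorem~\ref{th2}. Thus we obtain a new upper bound for the unrestricted quantity $f_*(n)$, but we do not determine its order. The constant $\eta$ arises from a compactness argument and has not been computed.\\

Throughout the paper $e(t)=e^{2 \pi i t}$ and $t_+ = \max(t,0)$, and $\|t\|$ is the distance from $t$ to the nearest integer. Implied constants are absolute. The tools for the upper and the lower bound are discussed in Sections~\ref{sec2} and~\ref{sec3}, respectively. Section~\ref{secop} contains open problems, and the theorems are proved in Section~\ref{secproofs}.

\section{Partial colorings and the rounding of multiplicities} \label{sec2}

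For a vector $w=(w_1, \dots, w_N) \in \R^N$ and $|z|<1$ we set
$$
U_w(z) = \sum_{k=1}^N w_k \log |1-z^k|.
$$
If $w$ is non-negative, then $U_w$ extends to a subharmonic function on the plane (terms with $w_k=0$ being omitted). We then write $\mathcal{L}(w) = \max_{|z|=1} U_w(z)$, and note that $\mathcal{L}(w) \geq U_w(0)=0$. Clearly $\log M(A) = \mathcal{L}(\one_A)$. Allowing arbitrary $w \in [0,1]^N$ turns the definition of $E(n,N)$ into a convex minimization problem. The next theorem bounds the price of this relaxation.

\begin{theorem} \label{th3}
Let $w \in [0,1]^N$, and assume that $n=w_1+\dots+w_N$ is a positive integer. Then there is a set $A \subset \{1, \dots, N\}$ with $|A|=n$ and
$$
\log M(A) \leq \mathcal{L}(w) + O(\sqrt{N}).
$$
\end{theorem}

The error term cannot be improved. Indeed, for even $N$ the Fej\'er weights $w_k = 1-k/(N+1)$ have sum $N/2$ and satisfy $\mathcal{L}(w) \ll \log N$ (see~\eqref{fej} below), while Theorem~\ref{th2} applies to every set of $N/2$ exponents up to $N$.\\

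The idea of rounding the coefficients of a non-negative cosine polynomial by means of Spencer's theorem~\cite{spe}, in place of independent random choices, appears in the work of Kolountzakis~\cite{kol1}. In combination with~\eqref{chow} it gives only $\log M(A) \ll \sqrt{N} \log N$ in our situation. We therefore balance all harmonics in the expansion of the logarithm simultaneously. For this we use the partial coloring method of Beck~\cite{beck} and Spencer, in the following form due to Lovett and Meka.

\begin{lemma} \label{lemmalm}
Let $v_1, \dots, v_r \in \R^m$ and $x \in [0,1]^m$, and let $\lambda_1, \dots, \lambda_r \geq 0$ satisfy $\sum_{i=1}^r \exp(-\lambda_i^2/16) \leq m/16$. Then there is an $x' \in [0,1]^m$, at least $m/2$ of whose coordinates belong to $\{0,1\}$, such that
$$
|\langle x'-x,v_i \rangle| \leq \lambda_i \|v_i\|_2, \qquad 1 \leq i \leq r.
$$
\end{lemma}

This is the main partial coloring lemma of~\cite{lm}. It is stated there for the cube $[-1,1]^m$, with half of the coordinates lying within an arbitrary $\delta>0$ of $\pm 1$. Our version follows by letting $\delta \to 0$ along a convergent subsequence and rescaling.\\

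We now describe the vectors to which Lemma~\ref{lemmalm} will be applied. Let $\rho = \exp(-1/N^2)$. For an integer $s \geq 0$ and $t \in \R/\Z$, let $v_s(t) \in \R^N$ have the coordinates
$$
v_s(t)_k = \sum_{2^s \leq j < 2^{s+1}} \frac{\rho^{jk} \cos 2 \pi jkt}{j}, \qquad 1 \leq k \leq N.
$$
The numbers $\rho^{jk}/j$ decrease in $j$, so partial summation gives
\begin{equation} \label{vb}
|v_s(t)_k| \leq \min \left(1, \frac{1}{2^{s+1} \|kt\|} \right).
\end{equation}
Let $\Gamma_s \subset \R/\Z$ be the subgroup of order $2^{s+4}N$. For $y \in \R^N$ the function $\langle y,v_s(t) \rangle$ is a trigonometric polynomial of degree at most $2^{s+1}N$. Every $t$ lies within $(2^{s+5}N)^{-1}$ of $\Gamma_s$, and hence Bernstein's inequality implies
\begin{equation} \label{bern}
\max_{t} |\langle y,v_s(t) \rangle| \leq 2 \max_{t \in \Gamma_s} |\langle y,v_s(t) \rangle|.
\end{equation}
The following lemma shows that for large $s$ nearly all vectors $v_s(t)$, $t \in \Gamma_s$, are short. The exceptions are so few that Lemma~\ref{lemmalm} can balance them exactly.

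\begin{lemma} \label{lemmarows}
Let $H_s = \min(2^{s/2},N^{1/10})$. For all but $O(N^{2/5})$ points $t \in \Gamma_s$ we have
$$
\|v_s(t)\|_2^2 \leq 11 N / H_s.
$$
\end{lemma}

\begin{proof}
Write $H=H_s$, $\beta = 2^{-s}H$ and $Y = N/(\beta H)$. Then $\beta \leq 1/H$ and $Y \geq N$. By Dirichlet's theorem there is a reduced fraction $a/q$ with $1 \leq q \leq Y$ and $\|t-a/q\| \leq 1/(qY)$. If $q \leq H$, then $t$ lies within $H^2/(2^sN)$ of one of at most $H^2$ points of $\R/\Z$. This happens for $O(H^4)=O(N^{2/5})$ points of $\Gamma_s$.

Assume that $q>H$. As $k$ runs through $q$ consecutive integers, the points $kt$ lie within $1/q$ of distinct elements of a translate of $q^{-1}\Z/\Z$. So at most $2 \beta q+3$ of them satisfy $\|kt\| \leq \beta$. The number of such $k$ in $\{1, \dots, N\}$ is therefore at most
$$
\left(\frac{N}{q}+1\right)(2 \beta q+3) = 2\beta N + \frac{3N}{q} + 2 \beta q + 3 \leq \frac{10N}{H}.
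$$
For all other $k$ we have $|v_s(t)_k| \leq 1/(2H)$ by~\eqref{vb}, and the lemma follows.
\end{proof}

\section{Positive definite sequences} \label{sec3}

A sequence $(c(k))_{k \in \Z}$ is \emph{positive definite} if it is the sequence of Fourier coefficients of a finite non-negative measure on $\R/\Z$. Let $A$ be a finite set of positive integers, let $L=\log M(A)$, and let $m$ denote the indicator function of $A \cup (-A)$. Since $\log|1-e(t)| = - \sum_{j \geq 1} j^{-1} \cos 2 \pi jt$ in $L^2(\R/\Z)$, the non-negative function $2(L-U_{\one_A}(e(t)))$ has the Fourier coefficients
\begin{equation} \label{cdef}
c(0)=2L, \qquad c(k) = \sum_{j \mid k} \frac{m(k/j)}{j} \quad (k \neq 0).
\end{equation}
Here and below, divisors are positive. Thus $c$ is positive definite.\\

If $A \subset \{1, \dots, N\}$ and $L=o(N)$, then the value $c(0)$ is invisible in averages of $c$ over intervals of length comparable to $N$. If $L=o(\sqrt{N})$, then it is also invisible in averages of $c^2$. This is how the exponent $1/2$ enters the lower bound. To exploit it we use Schur's theorem that products of positive definite sequences are positive definite. The same principle underlies the Krein conditions for strongly regular graphs, and entrywise products of matrices are used for Chowla's problem in~\cite{jmtz}. For an integer $T \geq 1$ let
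$$
\Phi_T(k) = \frac{1}{T} \left(1-\frac{|k|}{T}\right)_+, \qquad k \in \Z.
$$
This is a probability distribution on $\Z$, and its Fourier transform $\widehat{\Phi}_T$ takes values in $[0,1]$.

\begin{lemma} \label{lemmaschur}
If $d$ is a real positive definite sequence, then for all $l \in \Z$ and $T \geq 1$ we have
$$
\sum_{k} \Phi_T(k-l)\, d(k)^2 \leq \sum_k \Phi_T(k)\, d(k)^2.
$$
\end{lemma}

\begin{proof}
If $d$ corresponds to the measure $\nu$, then $d^2$ corresponds to $\nu * \nu$. The left-hand side equals $\int e(-lt) \widehat{\Phi}_T(t) \, d(\nu*\nu)(t)$, and this is largest for $l=0$.
\end{proof}

We also need a standard fact about functions on the line (see~\cite[Sections 3.3 and 4.2]{fol}). Suppose that $f \in L^\infty(\R)$ satisfies $\iint f(x-y) \psi(x) \overline{\psi(y)} \,dx\,dy \geq 0$ for all $\psi \in C_c(\R)$. Then $f$ agrees almost everywhere with the Fourier transform of a finite non-negative measure. This version of $f$ is continuous and satisfies $|f(x)| \leq f(0)$.\\

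The divisor sum in~\eqref{cdef} causes a difficulty which is absent for cosine sums. Even where $m$ is constant, the sequence $c$ oscillates at every rational frequency. These oscillations will be controlled by the next lemma. For $\theta \in \Q/\Z$ we denote by $b(\theta)$ the order of $\theta$, that is, its reduced denominator.

\begin{lemma} \label{lemmarat}
We have
$$
\sum_{\substack{\theta_1, \dots, \theta_4 \in \Q/\Z \\ \theta_1+\dots+\theta_4=0}} \ \prod_{i=1}^4 b(\theta_i)^{-4/3} < \infty.
$$
\end{lemma}

\begin{proof}
The group $\Q/\Z$ is the direct sum of its $p$-primary components, and the order of an element is the product of the orders of its components. So the sum is an Euler product. On the $p$-primary component let $\gamma(\theta)=b(\theta)^{-4/3}$ for $\theta \neq 0$, and let $\gamma(0)=0$. The factor belonging to $p$ is
$$
1 + 6 \gamma^{*2}(0) + 4 \gamma^{*3}(0) + \gamma^{*4}(0).
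$$
We have $\|\gamma\|_1 \leq \sum_{s \geq 1} p^{-s/3} \ll 1$ and $\|\gamma\|_2^2 \leq \sum_{s \geq 1} p^{-5s/3} \ll p^{-5/3}$. Moreover $\gamma^{*r}(0) \leq \|\gamma\|_1^{r-2} \|\gamma\|_2^2$ for $r \geq 2$. Thus the factor is $1+O(p^{-5/3})$, and the product converges.
\end{proof}

\section{Open problems} \label{secop}

The main remaining question is the order of $\log f_*(n)$. For cosine sums the square-root lower bound conjectured by Chowla is false without further assumptions (see the account in~\cite[Section 1.4]{mc}). It is therefore conceivable that $\log f_*(n) = o(\sqrt{n})$. A more accessible problem may be to find the infimum of those $\delta \in (0,1/2)$ for which $E(\lceil \delta N \rceil,N)$ is of order $\sqrt{N}$. By Corollary~\ref{co1} it is smaller than $1/2$, but we do not know whether it is positive.\\

It would also be interesting to know whether the second term in Theorem~\ref{th1} is sharp. If so, then $E(n,N)$ ceases to be of order $\sqrt{N}$ exactly when $n-N/2$ becomes large in comparison with $N^{3/4}$.

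\section{Proofs} \label{secproofs}

We keep the notation $\rho = \exp(-1/N^2)$ and begin with two simple estimates. For $|z|=1$ and $0<r<1$ we have $|1-rz|^2 = (1-r)^2+r|1-z|^2 \geq r |1-z|^2$. Applying this to $z^k$ and $r=\rho^k$ gives
\begin{equation} \label{inside}
U_w(z) \leq U_w(\rho z) + \sum_{k=1}^N \frac{k}{2N^2} \leq U_w(\rho z) + \frac{1}{2} \qquad (w \in [0,1]^N,\ |z|=1).
\end{equation}
Furthermore, since $\sum_{j \geq 1} \rho^j \leq N^2$, we have
\begin{equation} \label{tail}
\sum_{k=1}^N \sum_{j \geq N^3} \frac{\rho^{jk}}{j} \leq 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th3}]
We may assume that $N$ exceeds a large absolute constant, because $\log M(A) \leq N \log 2$ and $\mathcal{L}(w) \geq 0$. Let $S = \lceil 3 \log_2 N \rceil$, and define a seminorm on $\R^N$ by
$$
D(y) = \sum_{s=0}^{S-1} \max_t |\langle y,v_s(t) \rangle|.
$$
The power series of the logarithm and~\eqref{tail} show that $|U_y(\rho z)| \leq D(y)+1$ for $y \in [-1,1]^N$ and $|z|=1$. By the maximum principle $U_w(\rho z) \leq \mathcal{L}(w)$. Together with~\eqref{inside}, this yields for every $A \subset \{1, \dots, N\}$
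$$
\log M(A) \leq \mathcal{L}(w) + D(\one_A-w) + \frac{3}{2}.
$$
It remains to find a set $A$ with $|A|=n$ and $D(\one_A-w) \ll \sqrt{N}$.\\

Call a pair $(s,t)$ with $0 \leq s < S$ and $t \in \Gamma_s$ \emph{exceptional} if the bound in Lemma~\ref{lemmarows} fails for it. There are $O(N^{2/5} \log N)$ exceptional pairs. Starting from $w$, we modify a vector $x \in [0,1]^N$ in several rounds. Let $B$ be the set of indices $k$ for which currently $0<x_k<1$, let $m=|B|$, and suppose that $m > \sqrt{N}/S$. We apply Lemma~\ref{lemmalm} in $\R^B$ to the restrictions of the following vectors:
\begin{itemize}
\item the vector $(1, \dots, 1)$, and the vectors $v_s(t)$ for exceptional $(s,t)$, with $\lambda=0$;
\item the vectors $v_s(t)$ for all other pairs $(s,t)$, with $\lambda = \lambda_s = 4 \sqrt{\log (2^{2s+10}N/m)}$.
\end{itemize}
The first group contributes $O(N^{2/5} \log N)$ to the sum in Lemma~\ref{lemmalm}, which is at most $m/32$ since $N$ is large. The second group contributes at most
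$$
\sum_{s \geq 0} 2^{s+4} N \frac{m}{2^{2s+10}N} = \frac{m}{32}.
$$
So the lemma is applicable. Leaving the coordinates outside $B$ unchanged, we obtain a vector $x' \in [0,1]^N$ which has the same sum as $x$ and at most $m/2$ non-integral coordinates.\\

For a non-exceptional pair, the Euclidean norm of the restriction of $v_s(t)$ to $B$ is at most
$$
\min (m,11N/H_s)^{1/2} \leq (11 mN/H_s)^{1/4}.
$$
We have $\lambda_s \ll \sqrt{s+1} \sqrt{\log (eN/m)}$ and
$$
\sum_{s=0}^{S-1} \sqrt{s+1}\, H_s^{-1/4} \leq \sum_{s \geq 0} \sqrt{s+1}\, 2^{-s/8} + S^{3/2} N^{-1/40} \ll 1.
$$
Consequently, by~\eqref{bern},
$$
D(x'-x) \ll (mN)^{1/4} \sqrt{\log (eN/m)} \ll \sqrt{N} \left(\frac{m}{N}\right)^{1/8}.
$$
The number $m$ is at least halved in each round, so these bounds sum to $O(\sqrt{N})$.\\

The process stops when at most $\sqrt{N}/S$ non-integral coordinates remain. Their sum is an integer, and thus we can round them to $0$ or $1$ without changing this sum. By~\eqref{vb} the last modification has seminorm at most $\sqrt{N}$. The resulting vector is the indicator of a set $A$ with the required properties.
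\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $q_k = 1-k/(N+1)$ for $1 \leq k \leq N$, so that $\sum_k q_k = N/2$. Since the Fej\'er kernel is non-negative, we have $\operatorname{Re} \sum_k q_k z^k \geq -1/2$ on the unit circle, and hence in the unit disc. For $|z|=1$ it follows from~\eqref{inside} and~\eqref{tail} that
\begin{equation} \label{fej}
U_q(z) \leq \frac{3}{2} - \sum_{j < N^3} \frac{1}{j} \operatorname{Re} \sum_{k=1}^N q_k (\rho z)^{jk} \leq \frac{3}{2} \log N + 2.
\end{equation}
If $n \leq N/2$, the assertion follows from Theorem~\ref{th3} with $w = (2n/N) q$.\\

Now let $n = (1+\alpha)N/2$ with $\alpha>0$. If $\alpha > 1/10$ or $N<10$, then the trivial bound $N \log 2$ suffices. Otherwise set $K = \lceil 2 \alpha (N+1) \rceil$, so that $2K \leq N$, and define
$$
w_k = (1+\alpha) q_k - \alpha \one_{[1,K]}(k) + \alpha \one_{(K,2K]}(k).
$$
These weights have sum $n$. For $k \leq K$ we have $1/2 \leq q_k \leq 1$, and thus $0 \leq w_k \leq 1$. For $k>K$ we have $0 \leq w_k \leq (1+\alpha)(1-2\alpha)+\alpha \leq 1$. The Gaussian binomial coefficient
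$$
R(z) = \prod_{k=K+1}^{2K} (1-z^k) \Big/ \prod_{k=1}^K (1-z^k)
$$
is a polynomial with non-negative coefficients, whose sum is $\binom{2K}{K} \leq 4^K$. Away from roots of unity we have $U_w = (1+\alpha) U_q + \alpha \log |R|$, and therefore
$$
\mathcal{L}(w) \leq (1+\alpha) \mathcal{L}(q) + \alpha K \log 4 \ll \log N + \alpha^2 N.
$$
Since $\alpha^2 N = 4 (n-N/2)^2/N$, another application of Theorem~\ref{th3} completes the proof.
\end{proof}

The rest of the paper is devoted to Theorem~\ref{th2}. Assume that it is false. For non-empty $A$ we have $M(A) \geq \sqrt{2}$ by Parseval's identity. Hence there is a sequence of integers $N \to \infty$, together with sets $A=A_N \subset \{1, \dots, N\}$, such that
\begin{equation} \label{ass}
\liminf \frac{|A|}{N} \geq \frac{1}{2} \qquad \textrm{and} \qquad L = \log M(A) = o(\sqrt{N}).
\end{equation}
All limits in $N$ are taken along this sequence. The sequences $m$ and $c$ are those of Section~\ref{sec3}; they depend on $N$. By weak compactness and a diagonal argument we can pass to a subsequence such that for every $\theta \in \Q/\Z$ there is a measurable function $m_\theta$ on $\R$ with $|m_\theta| \leq 1$ and
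\begin{equation} \label{mlim}
\frac{1}{N} \sum_{k \in \Z} m(k) e(k \theta) \psi(k/N) \to \int_\R m_\theta \psi \qquad \textrm{for all $\psi \in C_c(\R)$.}
\end{equation}
We write $F=m_0$ for the limiting local density, and we set
\begin{equation} \label{ctheta}
c_\theta(x) = \sum_{j \geq 1} \frac{m_{j \theta}(x/j)}{j^2}.
\end{equation}

\begin{lemma} \label{lemmalim}
For every $\theta \in \Q/\Z$ and $\psi \in C_c(\R)$ we have
\begin{equation} \label{clim}
\frac{1}{N} \sum_{k \in \Z} c(k) e(k \theta) \psi(k/N) \to \int_\R c_\theta \psi.
\end{equation}
After modifications on null sets, all functions $m_\theta$ are continuous, and each $c_\theta$ is the Fourier transform of a finite non-negative measure.
\end{lemma}

\begin{proof}
The term $k=0$ in~\eqref{clim} tends to zero by~\eqref{ass}. By~\eqref{cdef} the other terms add up to
$$
\sum_{j \geq 1} \frac{1}{jN} \sum_{a \neq 0} m(a) e(aj\theta) \psi(ja/N).
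$$
If $\psi$ is supported in $[-X,X]$, then the $j$-th summand is at most $2X \|\psi\|_\infty j^{-2}$ in modulus. By~\eqref{mlim} it converges to $j^{-2} \int m_{j\theta}(x/j) \psi(x)\,dx$. Dominated convergence gives~\eqref{clim}.\\

Since $c$ is positive definite, we have
$$
\frac{1}{N^2} \sum_{k,l \in \Z} c(k-l) e((k-l)\theta) \psi(k/N) \overline{\psi(l/N)} \geq 0.
$$
We group the terms according to the value of $k-l$. The inner Riemann sums converge uniformly to the autocorrelation of $\psi$, and $N^{-1} \sum_{|k| \leq 2XN} c(k)$ is bounded. So~\eqref{clim} yields $\iint c_\theta(x-y) \psi(x) \overline{\psi(y)} \,dx\,dy \geq 0$. By the fact quoted in Section~\ref{sec3}, the function $c_\theta$ agrees almost everywhere with the Fourier transform of a finite non-negative measure. M\"obius inversion of~\eqref{ctheta} gives
\begin{equation} \label{moeb}
m_\theta(x) = \sum_{j \geq 1} \frac{\mu(j)}{j^2} c_{j\theta}(x/j)
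\end{equation}
almost everywhere. The series converges uniformly, because $|c_\theta| \leq \zeta(2)$ for all $\theta$. Thus $m_\theta$ has a continuous version as well.
\end{proof}

From now on we use the continuous versions, so that~\eqref{ctheta} and~\eqref{moeb} hold everywhere. The function $F$ is even, takes values in $[0,1]$ and vanishes for $|x| \geq 1$. By~\eqref{ass} we have $\int_\R F \geq 1$. For a positive definite function supported in $[-1,1]$ the inequality $\int_\R F \leq F(0)$ is classical~\cite{boka}; see~\cite{kol2} for the corresponding role of the density $1/2$ for cosine sums. We do not know that $F$ itself is positive definite, but the inequality survives.

\begin{lemma} \label{lemmazero}
We have $F(0)=1$, and $|c_\theta(x)| \leq \zeta(2)\, b(\theta)^{-2}$ for all $\theta \in \Q/\Z$ and $x \in \R$.
\end{lemma}

\begin{proof}
By~\eqref{moeb}, the function $F$ is the Fourier transform of a finite signed measure, and hence $\widehat{F} \in L^1(\R)$. Let $\chi$ be smooth, compactly supported and equal to $1$ on $[-1,1]$. Then $\widehat{F} = \widehat{F} * \widehat{\chi}$, which implies
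\begin{equation} \label{amal}
\sum_{l \in \Z} \ \max_{|\xi-l| \leq 1} |\widehat{F}(\xi)| < \infty.
\end{equation}
The series $c_0 = \sum_j j^{-2} F(\cdot/j)$ converges in $L^2(\R)$, and its Fourier transform is
$$
W(\xi) = \sum_{j \geq 1} \frac{\widehat{F}(j\xi)}{j}.
$$
By Lemma~\ref{lemmalim} we have $W \geq 0$ almost everywhere. By~\eqref{amal} the series for $W$ converges uniformly for $\xi \geq 1/2$, and so $W(k) \geq 0$ for all integers $k \geq 1$. Let $\varphi$ be Euler's function. Using $\sum_{k \mid l} \varphi(k) = l$ and absolute convergence, we find
$$
\sum_{l \geq 1} \widehat{F}(l) = \sum_{k \geq 1} \frac{\varphi(k)}{k} W(k) \geq 0.
$$
Since $F$ vanishes at the non-zero integers, Poisson summation now gives
$$
F(0) = \sum_{l \in \Z} \widehat{F}(l) \geq \widehat{F}(0) = \int_\R F \geq 1.
$$
Thus $F(0)=1$.\\

For $\theta \neq 0$ the sequence $(1-m(k))e(k\theta)$ has the limit $-m_\theta$ in the sense of~\eqref{mlim}. Hence $|m_\theta| \leq 1-F$, and in particular $m_\theta(0)=0$. By~\eqref{ctheta} it follows that for every $\theta \in \Q/\Z$
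$$
|c_\theta(x)| \leq c_\theta(0) = \sum_{j:~j\theta=0} j^{-2} = \zeta(2)\, b(\theta)^{-2}. \qedhere
$$
\end{proof}

For $x \geq 0$ we set $\omega(x) = \max_{0 \leq y \leq x} (1-F(y))$. So far we have only used $L=o(N)$. The next lemma uses the full strength of~\eqref{ass}, as well as the fact that $m$ takes no values other than $0$ and $1$.

\begin{lemma} \label{lemmamain}
For every $x>0$ we have $1-F(x) \ll \omega(x)^{4/3}$.
\end{lemma}

\begin{proof}
Let $\sigma(k) = \sum_{j \mid k} 1/j$ for $k \neq 0$, let $\sigma(0)=0$, and set $g = \sigma-c$. Then $g(0)=-2L$, and
\begin{equation} \label{gdef}
g(k) = \sum_{j \mid k} \frac{1-m(k/j)}{j} \geq 1-m(k) \qquad (k \neq 0).
\end{equation}
As in Lemma~\ref{lemmalim}, the sequence $g(k)e(k\theta)$ converges in the sense of~\eqref{clim} to the continuous function $g_\theta = \zeta(2) b(\theta)^{-2} - c_\theta$. Since $g(k) \geq 0$ for $k \neq 0$, we have
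$$
|g_\theta(x)| \leq g_0(x) = \sum_{j \geq 1} \frac{1-F(x/j)}{j^2} \leq \zeta(2) \omega(x).
$$
On the other hand, $|g_\theta(x)| \leq 2 \zeta(2) b(\theta)^{-2}$ by Lemma~\ref{lemmazero}. A weighted geometric mean of the two bounds gives
\begin{equation} \label{gb}
|g_\theta(x)| \leq 4\, \omega(x)^{1/3}\, b(\theta)^{-4/3}.
\end{equation}

Fix $x>0$, an integer $Q \geq 1$ and a real number $u \in (0,x/4)$. We will let first $N \to \infty$, then $u \to 0$, and finally $Q \to \infty$ through the factorials. Set $T = \lfloor uN \rfloor$ and $H = \lfloor T/Q \rfloor$. Let $\kappa$ be the probability distribution on $Q\Z$ given by $\kappa(Ql) = \Phi_H(l)$. For a real sequence $f$ and $y \in \{0,x\}$ we use the local seminorm
$$
[f]_y = \Big( \sum_{k} \Phi_T(k - \lfloor yN \rfloor) f(k)^2 \Big)^{1/2}.
$$
Both $\Phi_T$ and $\Phi_T * \kappa$ are bounded by $1/T$ and supported in $[-2T,2T]$. So the triangle inequality and Jensen's inequality give
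\begin{equation} \label{loc}
[f - f * \kappa]_y^2 \leq \frac{4}{T} \sum_{|k - \lfloor yN \rfloor| \leq 2T} f(k)^2.
\end{equation}

The sequence $c - c*\kappa$ is positive definite, since $c$ is positive definite and $1 - \widehat{\kappa} \geq 0$. Lemma~\ref{lemmaschur} shows that $[c - c*\kappa]_x \leq [c - c*\kappa]_0$. As $c=\sigma-g$, we conclude that
\begin{equation} \label{key}
[g - g*\kappa]_x \leq [\sigma - \sigma*\kappa]_x + [\sigma - \sigma*\kappa]_0 + [g - g*\kappa]_0.
\end{equation}

To estimate the first two terms, let $\sigma_Q(k) = \sum_{j \mid \gcd(k,Q)} 1/j$. This sequence has period $Q$, and thus $\sigma_Q * \kappa = \sigma_Q$. We expand the square of $\sigma-\sigma_Q$ and use dominated convergence, noting that an interval $[-X,X]$ contains at most $2X/l$ non-zero multiples of $l$. It follows that for $y \in \{0,x\}$ the mean of $(\sigma-\sigma_Q)^2$ over the range of summation in~\eqref{loc} tends to
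$$
\varepsilon(Q) = \sum_{i \nmid Q} \sum_{j \nmid Q} \frac{1}{ij \operatorname{lcm}(i,j)} \leq \Big( \sum_{j \nmid Q} j^{-3/2} \Big)^2.
$$
Note that $\varepsilon(r!) \to 0$ as $r \to \infty$. By~\eqref{loc}, applied to $\sigma - \sigma_Q$, we get
\begin{equation} \label{est1}
\limsup_{N \to \infty} \ [\sigma - \sigma*\kappa]_y^2 \ll \varepsilon(Q) \qquad (y \in \{0,x\}).
\end{equation}

For the third term in~\eqref{key} we use~\eqref{gdef} and Minkowski's inequality:
$$
\Big( \frac{1}{T} \sum_{k=1}^{2T} g(k)^2 \Big)^{1/2} \leq \sum_{j \geq 1} \frac{1}{j} \left( \frac{\#\{1 \leq a \leq 2T/j:~a \notin A\}}{T} \right)^{1/2}.
$$
The quotient in the last bracket is at most $2/j$, and by~\eqref{mlim} its limit is at most $2\omega(2u)/j$. Furthermore $g$ is even, and by~\eqref{ass} we have $g(0)^2/T = 4L^2/T \to 0$. Hence~\eqref{loc} gives $\limsup\, [g-g*\kappa]_0^2 \ll \omega(2u)$. Together with~\eqref{key} and~\eqref{est1} this yields
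\begin{equation} \label{est2}
\limsup_{N \to \infty} \ [g - g*\kappa]_x^2 \ll \varepsilon(Q) + \omega(2u).
\end{equation}

Next we describe $g*\kappa$ near $xN$. Detecting divisibility by $Q$ with additive characters, we have
$$
(g*\kappa)(k) = \sum_{\theta:~Q\theta=0} e(-k\theta) \ \frac{1}{QH} \sum_{l \in \Z} g(l) e(l\theta) \left(1 - \frac{|l-k|}{QH}\right)_+.
$$
For $|k - \lfloor xN \rfloor| \leq T$ the weights on the right-hand side, viewed as functions of $l/N$, form a bounded equicontinuous family with a common compact support. Moreover $QH/N \to u$. Therefore the coefficient of $e(-k\theta)$ equals
$$
\frac{1}{u} \int_\R g_\theta(y) \left(1-\frac{|y-k/N|}{u}\right)_+ dy + o(1),
$$
uniformly for these $k$. Define the real, $Q$-periodic sequence
$$
G(k) = \sum_{\theta:~Q\theta=0} g_\theta(x) e(-k\theta).
$$
The finitely many functions $g_\theta$ in this sum are continuous at $x$. So if $u$ is sufficiently small in terms of $x$ and $Q$, then for all large $N$ we have $|(g*\kappa)(k) - G(k)| \leq 1/3$ whenever $|k - \lfloor xN \rfloor| \leq T$.\\

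If such a $k$ does not belong to $A$, then $g(k) \geq 1$ by~\eqref{gdef}. In this case at least one of $|G(k)|$ and $|g(k) - (g*\kappa)(k)|$ is at least $1/3$. Thus for all $k$ in this range
$$
1 - m(k) \leq 81\, G(k)^4 + 9 \big(g(k) - (g*\kappa)(k)\big)^2.
$$
We average this inequality with the weights $\Phi_T(k-\lfloor xN \rfloor)$, let $N \to \infty$, and then let $u \to 0$. The left-hand side tends to $1-F(x)$, and $\omega(2u) \to 0$ by Lemma~\ref{lemmazero}. By~\eqref{est2} we obtain
$$
1-F(x) \ll \frac{1}{Q} \sum_{k=1}^Q G(k)^4 + \varepsilon(Q).
$$
Finally, orthogonality, \eqref{gb} and Lemma~\ref{lemmarat} give
$$
\frac{1}{Q} \sum_{k=1}^Q G(k)^4 \leq \sum_{\theta_1+\dots+\theta_4=0} \ \prod_{i=1}^4 |g_{\theta_i}(x)| \ll \omega(x)^{4/3},
$$
with a constant independent of $Q$ and $x$. Choosing $Q=r!$ and letting $r \to \infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
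If the theorem were false, we would have~\eqref{ass}, and the preceding three lemmas would apply. Since $\omega$ is non-decreasing, Lemma~\ref{lemmamain} gives $\omega(x) \leq C_1 \omega(x)^{4/3}$ for all $x>0$, with an absolute constant $C_1 \geq 1$. Hence $\omega$ takes no value in the interval $(0,C_1^{-3})$. But $\omega$ is continuous, we have $\omega(0)=0$ by Lemma~\ref{lemmazero}, and $\omega(1)=1$ because $F(1)=0$. This contradiction proves Theorem~\ref{th2}.
\end{proof}

Corollary~\ref{co1} follows at once from Theorems~\ref{th1} and~\ref{th2}.

\end{document}
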